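# Nucleation and Ostwald's Rule of Stages in the Multi-Component Becker–Döring System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multi-component Becker–Döring system is the kinetic model behind the classical theory of nucleation in mixtures. We determine how it leaves a state of small supersaturation $\varepsilon$. No concavity of the free energy is assumed, so several condensed phases may compete for the same monomers. On the timescale $t=e^{s/\varepsilon^2}$, solutions descend a finite staircase of metastable states. The first phase to appear is the one with the lowest nucleation barrier, as Stranski and Totomanow proposed, and it may later dissolve completely, as in Ostwald's rule of stages. For two competing phases, and hence for two components, we compute the whole staircase, including the exponents of the transition times. The lifetime of the intermediate state is in general not given by its own nucleation barrier, because nuclei from the previous stage survive. We also prove that the classical formula for the steady nucleation rate is asymptotically exact, prefactor included, for any number of components.

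## 1 Introduction

### 1.1 One-Component System

Becker and Döring [2] introduced their cluster equations to compute how fast droplets form in a supersaturated vapour. If mass is conserved and exceeds a critical value, the excess escapes into ever larger clusters as $t\to\infty$ [1]. When the excess $\varepsilon$ is small, this happens very late, because a cluster must cross a free energy barrier of order $\varepsilon^{-2}$ before it can grow. Penrose [13] constructed solutions that stay near a supersaturated state for exponentially long times; see also [9]. Farjoun and Neu [6] described by formal asymptotics how growing clusters eventually use up the supersaturation.

This model has a single condensed phase. Many materials have several. Ostwald's rule of stages [12] is the empirical observation that less stable phases appear first and are then replaced by more stable ones. Stranski and Totomanow [18] proposed that the first phase is the one with the lowest nucleation barrier. These rules have been examined by simulation and formal modelling [7, 19, 21], and competition between metastable phases has been studied rigorously in spin systems at low temperature [4]. We will prove them in a mass conserving cluster model.

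### 1.2 Multi-Component System

Let $d\ge2$ and $\Omega=\mathbb N_0^d\setminus\{0\}$. A cluster $x\in\Omega$ contains $x_i$ monomers of type $i$. Its size is $|x|=\sum_i x_i$, and its composition $\xi=x/|x|$ lies in the simplex $\Delta$. With the monomer densities $z_i=c_{e_i}$, the equations are

$$\dot c_x=\sum_{i}\big(J_{x-e_i,i}-J_{x,i}\big)-\sum_i\mathbb 1_{x=e_i}\sum_{y\in\Omega}J_{y,i},\qquad J_{x,i}=a_{x,i}z_ic_x-b_{x+e_i,i}c_{x+e_i},\tag{1.1}$$

where $J_{y,i}=0$ for $y\notin\Omega$. We assume detailed balance,

$$b_{x+e_i,i}=a_{x,i}\,Q_x/Q_{x+e_i},\qquad Q_{e_i}=1.$$

A solution is a family of continuous functions $c_x\ge0$ with locally bounded mass $\sum|x|c_x$ that satisfies (1.1) in integrated form. For the coefficients below, global solutions exist by the truncation argument of [1, 15]. Our results hold for every solution.

For $d=2$, Scholten [15, 16] developed the basic theory and identified the limit $t\to\infty$ when the bulk free energy is concave. In applications, (1.1) serves mainly to predict nucleation rates. The formula in use goes back to Reiss [14], Stauffer [17] and Trinkaus [20], and was tested numerically in [22]. We are not aware of a proof of this formula, or of any rigorous result on metastability, for (1.1) with $d\ge2$.

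### 1.3 Coefficients

#### 1.3.1 Assumptions

We take the capillarity model of a three-dimensional droplet, with arbitrary non-ideal mixing.

**(A1) Kinetics.** There are $\alpha\in[0,1)$ and Lipschitz functions $A_i>0$ on $\Delta$ such that

$$0<a_{x,i}=|x|^\alpha A_i(\xi)\big(1+O(|x|^{-1/3})\big),\qquad a_{x+e_i,i}=a_{x,i}\big(1+O(|x|^{-2/3})\big).$$

**(A2) Free energy.** There are smooth functions $U$ and $\sigma>0$ on $\Delta$, and a smooth $r$ with $|\nabla^lr(x)|\le C|x|^{1/3-l}$ for $l\le2$ and $|x|\ge1$, such that

$$Q_x=\frac{|x|!}{x_1!\cdots x_d!}\exp\big(-|x|U(\xi)-|x|^{2/3}\sigma(\xi)-r(x)\big).$$

**(A3) Coexistence.** For some $z^*\in(0,\infty)^d$, the binding energy

$$G(\xi)=\xi\cdot\ln z^*-\sum_i\xi_i\ln\xi_i-U(\xi)$$

has maximum $0$. It is attained at $k$ linearly independent points $\xi^1,\dots,\xi^k$, the *phases*. These are necessarily interior, and we assume that the Hessian $\mathsf H_j$ of $-G$ at $\xi^j$, in the coordinates $\xi_1,\dots,\xi_{d-1}$, is positive definite.

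Linear independence forces $k\le d$, in line with Gibbs' phase rule. A strictly concave $G$, as in [16], has $k=1$.

**Example 1.1** *(Regular solution).* Let $d=2$, $a_{x,i}=A_i|x|^\alpha$ and $U=\chi\xi_1\xi_2$ with $\chi>2$. Then (A3) holds with $k=2$ for a suitable $z_1^*=z_2^*$. This is the standard model of a miscibility gap.

#### 1.3.2 Physical Considerations

The saturated equilibrium is $\bar c_x=(z^*)^xQ_x=:e^{-F(x)}$. We extend $F$ to real $x$ by the Gamma function. All moments of $\bar c$ are finite, and we put

$$\rho^*=\sum_x x\,\bar c_x,\qquad M=\sum_x x\otimes x\,\bar c_x,\qquad \sigma_j=\sigma(\xi^j).$$

For a small constant $\delta_0$, let $K_j$ be the cone $\{|\xi-\xi^j|\le\delta_0\}$.

If $z_i=z_i^*e^{\varepsilon h_i}$, phase $j$ has supersaturation $\mu=\xi^j\cdot h$. A cluster of this phase and of size $n$ has free energy about $\sigma_jn^{2/3}-\varepsilon\mu n$. The maximum over $n$ is $B_j(\mu)\varepsilon^{-2}$, where

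$$B_j(\mu)=\frac{4\sigma_j^3}{27\mu^2}\quad\text{for }\mu>0,\qquad B_j(\mu)=\infty\quad\text{for }\mu\le0.$$

By time $t$, about $te^{-B_j/\varepsilon^2}$ clusters should have crossed this barrier and grown to a size of about $t^{1/(1-\alpha)}$. Their mass should therefore become visible at $t=\mathsf t(\theta B_j)$, where

$$\mathsf t(s)=e^{s/\varepsilon^2},\qquad\theta=\frac{1-\alpha}{2-\alpha}.$$

For one component and diffusion-limited growth, this balance is the one in [6].

### 1.4 Main Theorems

Let $\Psi(u)=u\ln u-u+1$ and $H=\sum_x\bar c_x\Psi(c_x/\bar c_x)$. Fix $v\in\mathbb R^d$. We consider solutions $c=c^\varepsilon$ whose initial data satisfy

$$\sum_x x\,c_x(0)=\rho^*+\varepsilon v+o(\varepsilon),\qquad H(0)\le C_*\varepsilon^2,\qquad c_x(0)\le C_*\bar c_x.\tag{1.2}$$

For instance, one may add $\varepsilon v_i$ monomers of type $i$ to $\bar c$. We observe the supersaturations and the condensed masses

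$$h_i(t)=\frac1\varepsilon\ln\frac{z_i(t)}{z_i^*},\qquad\nu_j(t)=\xi^j\cdot h(t),\qquad m_j(t)=\frac1\varepsilon\sum_{x\in K_j,\ |x|\ge1/\varepsilon}|x|c_x(t).$$

For $m\in[0,\infty)^k$, mass conservation suggests the definitions

$$h_m=M^{-1}\Big(v-\sum_jm_j\xi^j\Big),\qquad E(m)=\tfrac12h_m\cdot Mh_m,\qquad\mu_j(m)=\xi^j\cdot h_m=-\partial_jE(m).$$

The Hessian $\Gamma_{jl}=\xi^j\cdot M^{-1}\xi^l$ of $E$ is positive definite.

We call $m\in[0,\infty)^k$ a *stage* if $m_j\mu_j(m)=0$ for all $j$, that is, if every phase present is saturated. A stage is determined by its support, so the set $\mathcal S$ of stages is finite. Exactly one stage $m^\infty$ has $\mu_j(m^\infty)\le0$ for all $j$, namely the minimiser of $E$ on $[0,\infty)^k$. This is the linearisation at $z^*$ of the condition that selects the limit in [16].

**Theorem 1.2** *(Rule of stages).* Assume (A1)–(A3) and (1.2). Along a subsequence of any sequence $\varepsilon\to0$, there is a step function $\hat m\colon(0,\infty)\to\mathcal S$ with finitely many jumps such that

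$$m(\mathsf t(s))\to\hat m(s),\qquad h(\mathsf t(s))\to h_{\hat m(s)},\qquad\varepsilon^{-2}H(\mathsf t(s))\to E(\hat m(s)),$$

locally uniformly away from the jumps. Furthermore, the following holds away from the jumps.

i) $\hat m$ starts at $0$ and ends at $m^\infty$, and $E(\hat m)$ drops at every jump. For $s$ beyond the last jump, the convergence is uniform on $[s,\infty)$.

ii) If $\hat m(s)=\bar m$, then $s\le\theta\min_jB_j(\mu_j(\bar m))$.

iii) $\hat m_j(s)=0$ for $s<\theta B_j\big(\sqrt{2E(0)\Gamma_{jj}}\big)$.

Next we identify the steps. Put $\mu_j^0=\mu_j(0)$. If no $\mu_j^0$ is positive, then $m^\infty=0$ and nothing condenses. Otherwise, number the phases so that $B_1(\mu_1^0)$ is the lowest barrier, and set

$$s_1=\theta B_1(\mu_1^0),\qquad m^1=\Big(\frac{\mu_1^0}{\Gamma_{11}},0,\dots,0\Big),\qquad\mu_j^1=\mu_j(m^1).$$

For $j\ge2$, let $\tau_j=\infty$ if $\mu_j^1\le0$, and otherwise

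$$\tau_j=\min\Big\{\theta B_j(\mu_j^1),\ (1-\alpha)\big(B_j(\mu_j^0)-s_1\big)\Big\}.\tag{1.3}$$

Finally, let $s_2=\max\{s_1,\min_{j\ge2}\tau_j\}$.

**Theorem 1.3** *(Transition times).* Assume in addition that $B_1(\mu_1^0)<B_j(\mu_j^0)$ and $\mu_j^1\ne0$ for all $j\ge2$. Then

$$\hat m(s)=0\ \text{ for }s<s_1,\qquad\hat m(s)=m^1\ \text{ for }s_1<s<s_2,\qquad\hat m(s)\notin\{0,m^1\}\ \text{ for }s>s_2.$$

If $k=2$, then $\hat m(s)=m^\infty$ for $s>s_2$, and no subsequence is needed.

For two components, this determines the evolution for all $v$ outside finitely many lines. The first entry in (1.3) describes fresh nucleation during the stage $m^1$. The second describes the growth of the exponentially few nuclei formed before $\mathsf t(s_1)$. It is the smaller one whenever $\mu_j^0>0$ and $\mu_j^1>0$ is small enough. Applying the Stranski–Totomanow rule afresh in each stage then gives the wrong exponent. These two routes to a second phase are discussed on physical grounds by Sun and Ceder [19].

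**Corollary 1.4** *(Cascades).* For every $2\le k\le d$ there are coefficients satisfying (A1)–(A3) and a non-empty open set of $v$ with the following property. The function $\hat m$ visits, in this order, stages $m^{(1)},\dots,m^{(k)}=m^\infty$, where $m^{(l)}$ contains phase $l$ only.

Our last result concerns the classical setting with fixed monomer densities $z_i=z_i^*e^{\varepsilon h_i}$. Solve the stationary equations for $2\le|x|<N$ with $c_x=0$ at $|x|=N$. The total flux $\sum_{|x|=n}\sum_iJ_{x,i}$ does not depend on $n<N$. Its limit $\mathcal J$ as $N\to\infty$ is the *steady nucleation rate*. Put

$$\mathsf A_j=\operatorname{diag}\big(A_i(\xi^j)z_i^*\big),\qquad\kappa_j=\big(\xi^j\cdot\mathsf A_j^{-1}\xi^j\big)^{-1}.$$

**Theorem 1.5** *(Nucleation rate).* Assume (A1)–(A3), and fix $h$ such that $\mu_j=\xi^j\cdot h>0$ for at least one $j$. For these $j$, let

$$n_j=\Big(\frac{2\sigma_j}{3\varepsilon\mu_j}\Big)^3,\qquad W_j=\max_{n\ge1}\ \min_{x\in K_j,\,|x|=n}\big(F(x)-\varepsilon h\cdot x\big),$$

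where $n$ and $x$ are real. Then $W_j=B_j(\mu_j)\varepsilon^{-2}+O(\varepsilon^{-1})$ and

$$\mathcal J=(1+o(1))\sum_{j:\,\mu_j>0}\kappa_jn_j^\alpha\cdot\Big(\frac{\sigma_j}{9\pi n_j^{4/3}}\Big)^{1/2}\cdot\frac{(2\pi n_j)^{(d-1)/2}}{\sqrt{\det\mathsf H_j}}\cdot e^{-W_j}.\tag{1.4}$$

The four factors are the effective attachment rate, the Zeldovich factor, the width of the pass and the Boltzmann factor. This is the saddle point formula of [17, 20] at small supersaturation.

The transition times in the closed system are determined to exponential order only. For $k\ge3$, the transitions after the second are controlled by Theorem 1.2, but we do not give their exact exponents.

We now outline the proofs. In Section 2, the entropy shows that $h(t)\approx h_{m(t)}$ at all but very early times, and that large clusters have compositions close to the phases. Using the entropy to control large clusters goes back to Niethammer [11]. Comparing $c$ with the equilibrium of the current monomer densities follows [8, 16].

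The main difficulty is that $h(t)$ is known only up to $o(1)$, while we must count exponentially rare clusters for exponentially long times. In Section 3 we construct two corrected sizes $g_\pm$, which satisfy one-dimensional differential inequalities however $h(t)$ moves. They give matching bounds on nucleation, growth and dissolution.

In Section 4 we combine these bounds with the monotonicity of $H$. Section 5 proves Theorem 1.5 by the potential-theoretic method of [3].

### 1.5 List of Symbols

| Symbol | Meaning | Introduced in |
|---|---|---|
| $\xi^j,\ K_j,\ \sigma_j,\ B_j$ | phase, its cone, surface tension and barrier | 1.3 |
| $\bar c=e^{-F}$ | saturated equilibrium | 1.3.2 |
| $h(t),\ \nu_j(t),\ m_j(t)$ | supersaturations and condensed masses | 1.4 |
| $E,\ \mu_j,\ \Gamma,\ \mathcal S$ | reduced free energy, its derivatives, stages | 1.4 |
| $f,\ \Sigma,\ \zeta$ | bulk energy, surface energy, distance to the phases | 2.1 |
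| $L,\ D$ | generator and dissipation | 2.1 |
| $g_\pm,\ L^q$ | corrected sizes and tilted generator | 3.1 |

## 2 Entropy Estimates

Throughout, $\varepsilon$ is small, and $C,\gamma>0$ denote constants independent of $\varepsilon$, $t$ and $x$. Terms $o(1)$ refer to $\varepsilon\to0$ and are uniform in the times considered. We put $T_\varepsilon=|\ln\varepsilon|$.

### 2.1 Basic Properties

Let $f(x)=-|x|G(\xi)\ge0$, $\Sigma(x)=|x|^{2/3}\sigma(\xi)$ and $\zeta=\min_j|\xi-\xi^j|$. By Stirling's formula,

$$F=f+\Sigma+O(|x|^{1/3}).\tag{2.1}$$

On the cones, the remainder satisfies the same derivative bounds as $r$. We take $\delta_0$ so small that the balls of radius $3\delta_0$ around the phases are disjoint and interior to $\Delta$, and that the Hessian of $-G$ is positive definite on them. Then $f\asymp|x|\zeta^2$ everywhere, and $|\nabla f|\asymp\zeta$ on the cones. Also $a_{x,i}+b_{x,i}\le C|x|^\alpha$.

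With $b_{x,i}=0$ for $x-e_i\notin\Omega$, define

$$Lg(x)=\sum_ia_{x,i}z_i\big(g(x+e_i)-g(x)\big)+\sum_ib_{x,i}\big(g(x-e_i)-g(x)\big).$$

If $g\le\tilde g$ at the neighbours of $x$, with equality at $x$, then $Lg(x)\le L\tilde g(x)$. We use this to handle cut-offs. Writing $J_{x,i}=J^+_{x,i}-J^-_{x,i}$ for the two terms in (1.1), the dissipation satisfies

$$D:=\sum_{x,i}J_{x,i}\ln\frac{J^+_{x,i}}{J^-_{x,i}}\ \ge\ \sum_{x,i}\Big(\sqrt{J^+_{x,i}}-\sqrt{J^-_{x,i}}\Big)^2.\tag{2.2}$$

**Lemma 2.1** *(Weak form, tails and entropy).*

i) All moments of $c$ are locally bounded in time, and for $g$ of polynomial growth

$$\frac{d}{dt}\sum_xg(x)c_x=\sum_{x,i}\big(g(x+e_i)-g(x)-g(e_i)\big)J_{x,i}.$$

In particular, the masses are conserved. If $g$ vanishes on the monomers, the right hand side is $\sum c_xLg(x)$.

ii) With $n_{\max}(t)=\varepsilon^{-1/2}(1+t)^{1/(1-\alpha)}$, we have $\sum_{|x|>n_{\max}(t)}|x|c_x\le C\varepsilon^2$.

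iii) $H(t_2)+\int_{t_1}^{t_2}D\,dt\le H(t_1)$ for $0\le t_1\le t_2$.

*Proof.* The identity in i) holds for finitely supported $g$ by (1.1), and for bounded $g$ by dominated convergence. The choice $g=\min(|x|,N)^p$ and Grönwall's lemma bound the moments $M_p=\sum|x|^pc_x$. Dominated convergence then gives i) in general.

Next, $\dot M_5\le CM_{4+\alpha}\le CM_5^{(3+\alpha)/4}$ by Hölder's inequality and mass conservation. Hence $M_5\le C(1+t)^{4/(1-\alpha)}$, which gives ii).

For iii), note that $z_i(0)>0$ and $\dot z_i\ge-Cz_i$. By induction on $|x|$, all $c_x$ are positive for $t>0$. Put $g=\ln(c/\bar c)$. The derivative of the part of $H$ with $|x|\le N$ is minus the part of $D$ with $|x|<N$, plus

$$-\sum_{|x|=N,\,i}g(x)J_{x,i}-\sum_{|x|\ge N,\,i}g(e_i)J_{x,i}.$$

We have $-g(x)c_x\le\bar c_x$ and $g(x)\le C|x|$, and $g(e_i)$ is locally bounded in time. By the moment bounds, the upper limit of these terms as $N\to\infty$ is at most $0$, locally uniformly in time. This proves iii) for $t_1>0$. The moment bounds also make $H$ continuous at $0$. ∎

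**Lemma 2.2** *(Consequences of $H\le C_*\varepsilon^2$).* The following holds for all $t\ge0$.

i) $|c_x-\bar c_x|\le C_x\varepsilon$ for each $x$. In particular $|h|\le C$.

ii) $\varepsilon^{-1}\sum_{N<|x|<1/\varepsilon}|x|\,|c_x-\bar c_x|\to0$ as $N\to\infty$, uniformly in $\varepsilon$ and $t$.

iii) $\sum_{|x|\ge1/\varepsilon}(|x|\zeta^2+|x|^{2/3})c_x\le C\varepsilon^2$, $\ \sum_{|x|\ge1/\varepsilon}|x|c_x\le C\varepsilon$, and $\ \sum_{|x|\ge1/\varepsilon}|x|\zeta c_x\le C\varepsilon^{3/2}$.

*Proof.* Part i) is immediate. For the rest we use $\vartheta(u-1)\le\Psi(u)+e^\vartheta-1-\vartheta$ with $u=c_x/\bar c_x$.

The choice $\vartheta=\pm R\varepsilon|x|$ bounds the expression in ii) by $C_*/R+Re^R\sum_{|x|>N}|x|^2\bar c_x$, for every $R>0$. The choice $\vartheta=F(x)/2$ gives

$$\tfrac12\sum_{|x|\ge1/\varepsilon}Fc_x\le H+\sum_{|x|\ge1/\varepsilon}e^{-F/2}\le C\varepsilon^2.$$

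By (2.1), this is the first bound in iii). The second follows from i), ii) and mass conservation, and the third from the Cauchy–Schwarz inequality. ∎

### 2.2 Small Clusters

**Lemma 2.3** *(Local equilibrium).* Uniformly for $t\ge T_\varepsilon$,

$$h(t)=h_{m(t)}+o(1),\qquad\nu_j(t)=\mu_j(m(t))+o(1),\qquad\varepsilon^{-2}H(t)\ge E(m(t))-o(1).$$

*Proof.* We claim that for each fixed $x$, uniformly in $t\ge T_\varepsilon$,

$$c_x=\bar c_x(1+\varepsilon\,x\cdot h)+o(\varepsilon).\tag{2.3}$$

Given this, Lemma 2.2 turns mass conservation into $v=Mh+\sum_jm_j\xi^j+o(1)$. The entropy bound follows by expanding finitely many terms of $H$ and discarding the others.

To prove (2.3), take any sequence $\varepsilon\to0$ with times $t_\varepsilon\ge T_\varepsilon$, and put $u^\varepsilon_x(t)=\varepsilon^{-1}(c_x(t_\varepsilon+t)/\bar c_x-1)$. Since all fluxes vanish at $\bar c$,

$$\sum_{|x|>N,\,i}|J_{x,i}|\le C\sum_{|x|>N}|x|^\alpha\big(|c_x-\bar c_x|+\varepsilon\bar c_x\big).$$

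By Lemma 2.2 and $\alpha<1$, this is at most $\varepsilon\big(o_{N\to\infty}(1)+C\varepsilon^{1-\alpha}\big)$. So each $u_x^\varepsilon$ is uniformly bounded and Lipschitz, and a subsequence converges locally uniformly on $\mathbb R$. By Fatou's lemma, the limit $u$ is bounded in $\ell^2(\bar c)$. It satisfies $\frac d{dt}\langle u,g\rangle=-\mathcal E(u,g)$ for finitely supported $g$, where

$$\mathcal E(u,g)=\sum_{x,i}\omega^*_{x,i}(u_{x+e_i}-u_x-u_{e_i})(g_{x+e_i}-g_x-g_{e_i}),\qquad\omega^*_{x,i}=a_{x,i}z_i^*\bar c_x.$$

Let $\mathcal A\ge0$ be the operator of $\mathcal E$ on finitely supported sequences. As $\sum|x|^{2\alpha}\bar c_x<\infty$, it differs by a bounded operator from $-L_*$, where $L_*$ is $L$ at $z=z^*$.

The operator $L_*$ is essentially self-adjoint. Indeed, let $L_*g=g$ pointwise with $g\in\ell^2(\bar c)$. Test with $\chi^2g$, where $\chi$ is a $1/N$-Lipschitz cut-off between the sizes $N$ and $2N$. This gives

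$$\|\chi g\|^2\le\sum\omega^*_{x,i}|g_xg_{x+e_i}|(\chi_{x+e_i}-\chi_x)^2\le CN^{\alpha-2}\|g\|^2,$$

so $g=0$.

Thus the closure of $\mathcal A$ is self-adjoint, and $u(t)=e^{-(t-t')\mathcal A}u(t')$ for $t'<t$. Letting $t'\to-\infty$, the spectral theorem shows that $u(t)$ lies in the kernel. Hence $\mathcal E(u,u)=0$, that is, $u_x=\sum_ix_iu_{e_i}$. This proves (2.3). ∎

### 2.3 Large Clusters

The next estimate uses the homogeneity of $f$ in place of concavity. By Euler's identity, $\nabla f$ can vanish only where $f$ does.

**Lemma 2.4** *(Localisation at the phases).* There are $\delta_1,C>0$ such that for all $\delta\in[\varepsilon^{3/2},\delta_1]$, $t\ge0$ and $x\in\Omega$,

$$c_x(t)\le\exp\big(C\delta^{-2}+\tfrac12\delta|x|-\tfrac12F(x)\big).$$

In particular,

$$c_x\le Ce^{-\gamma|x|}\quad\text{if }\zeta\ge\delta_0/2,\qquad\qquad\sum_{|x|\ge\varepsilon^{-5}}Fc_x\le C\varepsilon^{5/2}.\tag{2.4}$$

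*Proof.* Let $w=e^{(F-\delta|x|)/2}$ and $y_i=e^{\partial_if/2}$. Each $y_i$ is $\sqrt{\xi_i}$ times a smooth positive function on $\Delta$. By (A2), both $e^{(F(x+e_i)-F(x))/2}$ and $e^{(F(x)-F(x-e_i))/2}$ equal $y_i+O(|x|^{-1/3})$. Here the latter is read as $0$ if $x_i=0$. Using $b_{x,i}=a_{x-e_i,i}z_i^*e^{F(x)-F(x-e_i)}$, we find

$$\frac{Lw}{w}=\sum_ia_{x,i}z_i^*\Big[e^{\varepsilon h_i}(e^{-\delta/2}y_i-1)+e^{\delta/2}y_i-y_i^2+O(|x|^{-1/3})\Big].$$

The bracket is $-(1-y_i)^2+O(\delta^2+\varepsilon^2+\varepsilon|1-y_i|+|x|^{-1/3})$.

We have $\sum_i(1-y_i)^2\ge\gamma f(\xi)$. Near the phases this follows from $|\nabla f|\asymp\zeta$, and elsewhere from Euler's identity and compactness. Therefore

$$Lw\le|x|^\alpha w\big(-\gamma f(\xi)+C(\delta^2+\varepsilon^2+|x|^{-1/3})\big).$$

So $Lw\le-\delta^2w$ unless $f(\xi)\le C(\delta^2+\varepsilon^2+|x|^{-1/3})$. In that case, for small $\delta_1$,

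$$F-\delta|x|\le-\tfrac12\delta|x|+C|x|^{2/3}\le C\delta^{-2}.$$

Hence $Lw\le-\delta^2w+e^{C/\delta^2}|x|^\alpha$ everywhere, and this remains true if we set $w=0$ on the monomers.

Apply Lemma 2.1 to $\min(w,N)$, use $L\min(w,N)\le\mathbb 1_{w<N}Lw$, and let $N\to\infty$. Then $I=\sum wc_x$ satisfies $\dot I\le-\delta^2I+e^{C/\delta^2}$ in integrated form. Since $I(0)\le C$, the first claim follows.

A small fixed $\delta$ gives the first bound in (2.4). For the second, take $\delta=\varepsilon^{3/2}$. Clusters with $F\le2\delta|x|$ contribute at most $C\delta\varepsilon$ by Lemma 2.2. The others satisfy $c_x\le e^{-\delta|x|/4}$ once $|x|\ge\varepsilon^{-5}$. ∎

**Lemma 2.5** *(Times of small dissipation).* Fix $b>0$. At any time with $D\le e^{-b/\varepsilon^2}$,

$$\sum_{1/\varepsilon\le|x|\le\varepsilon^{-5}}|x|c_x\le e^{-\gamma\varepsilon^{-2/3}}\qquad\text{and}\qquad\varepsilon^{-2}H\le\tfrac12h\cdot Mh+o(1).$$

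*Proof.* Let $\tilde c_x=e^{\varepsilon h\cdot x}\bar c_x$ and $u=c/\tilde c$, so that $u=1$ on the monomers. By (2.2),

$$\big|\sqrt{u_{y+e_i}}-\sqrt{u_y}\big|\le C\sqrt{D/\tilde c_y}.\tag{2.5}$$

Fix $x$, and consider a monotone lattice path from a monomer through $x$ to $2x$ that stays within distance $d$ of the ray through $x$. At the point of the path near $\lambda x$, (2.1) gives $-\ln\tilde c=\varphi(\lambda)+O(|x|^{1/3})$, where

$$\varphi(\lambda)=\lambda\big(f(x)-\varepsilon h\cdot x\big)+\lambda^{2/3}\Sigma(x)$$

is concave.

- If $\varphi'(1)\ge0$, then $\varphi\le\varphi(1)$ on $[0,1]$ and $\varphi(1)\ge\Sigma(x)/3$. We sum (2.5) from the monomer to $x$.
- If $\varphi'(1)<0$, then $\varphi\le\varphi(1)$ on $[1,2]$ and $\varphi(1)-\varphi(2)\ge(\frac53-2^{2/3})\Sigma(x)>0$. We sum (2.5) from $x$ to $2x$ and use $c_{2x}\le C$.

In both cases, multiplying by $\sqrt{\tilde c_x}$ gives

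$$c_x\le e^{C|x|^{1/3}}\big(e^{-\gamma|x|^{2/3}}+D\big).$$

This implies the first claim.

For $|x|<1/\varepsilon$, (2.5) gives $|\sqrt{u_x}-1|\le e^{C/\varepsilon}\sqrt D$. So these clusters contribute $\frac12\varepsilon^2h\cdot Mh+o(\varepsilon^2)$ to $H$. For $|x|\ge1/\varepsilon$ we have $c_x\le1$, and hence $\bar c_x\Psi(c_x/\bar c_x)\le Fc_x+\bar c_x$. The sum of these terms is $o(\varepsilon^2)$ by the first claim and (2.4). ∎

## 3 Nucleation and Growth Estimates

In this section we fix $j$ and drop it from $K_j,\sigma_j,B_j,\mathsf A_j,\kappa_j$ and $\nu_j$.

### 3.1 Reduction to One Dimension

The drift of $|x|$ is dominated by the relaxation of the composition. We therefore measure size by

$$g_\pm(x)=\ell\cdot x\pm\Lambda f(x),\qquad\ell=\kappa\mathsf A^{-1}\xi^j.$$

Note that $\ell\cdot\xi^j=1$ and $\ell\cdot\mathsf A\ell=\kappa$. The choice of $\ell$ removes the first order effect of the composition, and the term $\pm\Lambda f$ gives the second order effect a sign. Put $L^qg=q^{-1}e^{-qg}Le^{qg}$ and $L^0=L$.

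**Lemma 3.1** *(Corrected sizes).* There are constants $\Lambda,C_0,n_0$ such that $g_-<0$ on $K\cap\{\zeta\ge\delta_0/2\}$ and the following holds. For all $t\ge0$, $|q|\le1$ and $x\in K$ with $g_\pm(x)\ge n_0$,

$$\pm\Big[\frac{L^qg_\pm}{\kappa|x|^\alpha}-\Big(q+\varepsilon\nu(t)-\tfrac23\sigma g_\pm^{-1/3}\Big)\Big]\le C_0\big(q^2+\varepsilon^2+g_\pm^{-2/3}\big).\tag{3.1}$$

*Proof.* Let $n=|x|$ and $\mathcal R=\zeta^2+\varepsilon^2+n^{-2/3}$. On $K$ we have

$$F(x)-F(x-e_i)=\partial_if+\partial_i\Sigma+O(n^{-2/3}).$$

So by (A1), both $a_{x,i}z_i$ and $b_{x,i}$ equal $n^\alpha(\mathsf A_{ii}+O(\mathcal R^{1/2}))$. Their differences $V_i=a_{x,i}z_i-b_{x,i}$ satisfy

$$n^{-\alpha}V=\mathsf A(\varepsilon h-\nabla f-\nabla\Sigma)+O(\mathcal R).$$

Euler's identity gives $\xi^j\cdot\nabla f=f(\xi)+O(\zeta^2)=O(\zeta^2)$ and $\xi^j\cdot\nabla\Sigma=\frac23\sigma n^{-1/3}+O(\mathcal R)$. Hence, if $\delta_0$ is small,

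$$n^{-\alpha}\ell\cdot V=\kappa\big(\varepsilon\nu-\tfrac23\sigma n^{-1/3}\big)+O(\mathcal R),\qquad n^{-\alpha}\nabla f\cdot V\le-\gamma\zeta^2+C(\varepsilon^2+n^{-2/3}).$$

The increment of $g_\pm$ in direction $e_i$ is $\ell_i\pm\Lambda\partial_if+O_\Lambda(1/n)$. Expanding the exponential to second order, we obtain

$$\frac{L^qg_\pm}{\kappa n^\alpha}=q+\varepsilon\nu-\tfrac23\sigma n^{-1/3}\pm\frac{\Lambda\nabla f\cdot V}{\kappa n^\alpha}+O(\mathcal R)+O_\Lambda\big(q^2+|q|\mathcal R^{1/2}+n^{-1}\big).$$

By Young's inequality, the last term is $O(\mathcal R)+O_\Lambda(q^2+n^{-1})$.

Since $g_-\le n(1+C\zeta)$ and $g_+\ge n(1-C\zeta)$, replacing $n^{-1/3}$ by $g_\pm^{-1/3}$ costs at most $C\mathcal R$ in the direction required by (3.1). The coefficients of $\zeta^2$ in all these errors are independent of $\Lambda$, so the term containing $\nabla f\cdot V$ absorbs them for large $\Lambda$. Finally $n^{-2/3}\le C_\Lambda g_\pm^{-2/3}$, and a large $\Lambda$ also gives the claimed sign of $g_-$. ∎

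We put $C_1=C_0(1+\sigma^2)+1$ and let $C_2$ bound the increments of $g_\pm$ on $K$. We enlarge $n_0$ when needed, independently of $\varepsilon$. In particular, all neighbours of a point $x\in K$ with $g_-(x)\ge n_0$ lie in $K$.

### 3.2 Nucleation

For $\mu>0$, let

$$p(n)=\big(\tfrac23\sigma n^{-1/3}-C_1n^{-2/3}-\varepsilon\mu\big)_+\qquad\text{for }n\ge n_0,$$

and $p(n)=p(n_0)$ for $n<n_0$. This function is non-increasing. Define

$$\Theta_\mu(n)=\exp\Big(-\int_n^\infty p\Big),\qquad\phi_\mu=\mathbb 1_{x\in K,\,|x|\ge2}\,\Theta_\mu(g_+),\qquad\mathcal N_\mu(t)=\sum_x\phi_\mu c_x.$$

Then $\phi_\mu$ is non-decreasing in $\mu$, and $\phi_\mu=1$ on $K\cap\{|x|\ge C(\varepsilon\mu)^{-3}\}$ with $C$ independent of $\mu$. Moreover,

$$\Theta_\mu(n_0)=e^{-B(\mu)/\varepsilon^2+O(1/\varepsilon)},\qquad\Theta_\mu(n)\le\Theta_\mu(n_0)e^{\sigma n^{2/3}}.\tag{3.2}$$

**Lemma 3.2** *(Counting nuclei).* Fix $\mu,\eta>0$. Then $\mathcal N_\mu(t)\le e^{-(B(\mu)-o(1))/\varepsilon^2}$ for $t\le T_\varepsilon$. Furthermore, $\dot{\mathcal N}_\mu\le e^{-(B(\mu)-o(1))/\varepsilon^2}$ whenever $\nu\le\mu-\eta$.

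*Proof.* Let $x\in K$ with $g_+(x)\ge n_0$, and put $q=p(g_+(x))$. As $\ln\Theta_\mu$ is concave, $L\phi_\mu\le q\phi_\mu L^qg_+$ at $x$. By (3.1) and the choice of $C_1$,

$$L\phi_\mu\le\kappa|x|^\alpha q\,\phi_\mu\big(\varepsilon(\nu-\mu)+C_0\varepsilon^2\big).$$

This is non-positive if $\nu\le\mu-\eta$. In any case it is at most $C\varepsilon^{1-3\alpha}\phi_\mu$, because $q>0$ forces $|x|\le C\varepsilon^{-3}$.

The remaining points with $L\phi_\mu>0$ either have bounded size or lie just outside $K$. By (2.4) and (3.2), they contribute at most $C\Theta_\mu(n_0)$ to $\sum c_xL\phi_\mu$. This proves the second claim.

On $K$, (2.1) gives

$$F\ge\gamma|x|\zeta^2+\sigma g_+^{2/3}-C\zeta|x|^{2/3}-C|x|^{1/3}\ge\sigma g_+^{2/3}-C|x|^{1/3}.$$

Use this and (3.2) for $|x|\le R\varepsilon^{-3}$, and $\phi_\mu\le1$ beyond, where $R$ is a large constant. Then (1.2) gives $\mathcal N_\mu(0)\le e^{-B(\mu)/\varepsilon^2+O(1/\varepsilon)}$. Grönwall's lemma gives the first claim, since $T_\varepsilon\varepsilon^{1-3\alpha}=o(\varepsilon^{-2})$. ∎

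**Lemma 3.3** *(No mass at intermediate sizes).* Uniformly for $t\ge0$,

$$\sum_{|x|\ge1/\varepsilon}\min(|x|,\varepsilon^{-4})\,c_x=o(\varepsilon).$$

*Proof.* By Lemma 2.2, it suffices to sum over $K$. Fix $\mu\ge1+\sup|\nu|$, and let $b=B(\mu)/3$ and $T=e^{b/\varepsilon^2}$. By Lemma 3.2, $\mathcal N_\mu(0)\le T^{-2}$ and $\dot{\mathcal N}_\mu\le T^{-2}$ at all times.

For $t>T$, Lemma 2.1 iii) provides $t'\in[t-T,t]$ with $D(t')\le1/T$. At time $t'$, the sizes below $1/\varepsilon$ contribute an exponentially small amount to $\mathcal N_\mu$ by (3.2). So do the sizes in $[1/\varepsilon,\varepsilon^{-5}]$, by Lemma 2.5. Larger sizes contribute at most $C\varepsilon^6$ by Lemma 2.2. Hence $\mathcal N_\mu(t)\le C\varepsilon^6$ for all $t\ge0$.

Thus the sizes above $C(\varepsilon\mu)^{-3}$ contribute $O(\varepsilon^2)$ to the sum in question. The smaller sizes contribute at most

$$\frac{C}{\varepsilon\mu}\sum_{|x|\ge1/\varepsilon}|x|^{2/3}c_x\le\frac{C\varepsilon}\mu,$$

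with $C$ independent of $\mu$. Since $\mu$ is arbitrarily large, the claim follows. ∎

**Proposition 3.4** *(Upper bound).* Fix $\mu'\ge\mu''>0$ and let $T_\varepsilon\le t_1\le t_2$. If $\nu\le\mu'$ on $[T_\varepsilon,t_1]$ and $\nu\le\mu''$ on $[t_1,t_2]$, then

$$m_j(t_2)\le t_2^{1/(1-\alpha)}\Big(t_1e^{-B(\mu')/\varepsilon^2}+t_2e^{-B(\mu'')/\varepsilon^2}\Big)e^{o(\varepsilon^{-2})}+o(1).$$

*Proof.* Let $\eta>0$. Lemmas 2.1 ii) and 3.3 give

$$m_j(t_2)\le\varepsilon^{-1}n_{\max}(t_2)\,\mathcal N_{\mu''+\eta}(t_2)+o(1).$$

Apply Lemma 3.2 to $\mathcal N_{\mu'+\eta}$ on $[0,t_1]$ and to $\mathcal N_{\mu''+\eta}$ on $[t_1,t_2]$, using $\mathcal N_{\mu''+\eta}\le\mathcal N_{\mu'+\eta}$ at $t_1$. Then let $\eta\to0$. ∎

**Proposition 3.5** *(Lower bound).* Fix $\mu,\eta>0$ and let $t_0+\varepsilon^{-6}\le t_1\le t_2$. If $\nu\ge\mu$ on $[t_0,t_1]$ and $\nu\ge\eta$ on $[t_1,t_2]$, then

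$$m_j(t_2)\ge(t_1-t_0)(t_2-t_0)^{1/(1-\alpha)}e^{-(B(\mu)+o(1))/\varepsilon^2}.$$

*Proof.* Fix $0<\eta'<\min(\eta,\mu)$ and put $\tilde\mu=\mu-\eta'$. This time let

$$p(n)=\max\big\{\tfrac23\sigma n^{-1/3}+C_1n^{-2/3}-\varepsilon\tilde\mu,\ -\varepsilon^2\big\}\qquad\text{for }n\ge n_0,$$

again constant below $n_0$. Let $\Theta$ solve $\Theta''=p\Theta'$ on $\mathbb R$ with $\Theta(n_0)=0$ and $\Theta(\infty)=1$. Then $\Theta$ is increasing, and $\Theta'(n_0)=e^{-B(\tilde\mu)/\varepsilon^2+O(1/\varepsilon)}$.

Let $y=0$ up to the midpoint $\bar t$ of $[t_0,t_1]$, and $\dot y=\gamma_0\varepsilon(1+y)^\alpha$ afterwards, with a small constant $\gamma_0$. Then $y(t_1)\ge\varepsilon^{-4}$. We use the bounded test function

$$\phi(t,x)=\mathbb 1_K\,\Theta\big(g_-(x)-y(t)\big)_+.$$

Where $\phi=0$, we have $L\phi\ge0$, and $\partial_t\phi=0$ for almost every $t$. Where $\phi>0$, put $q=p(g_-+C_2)$ and $n=g_--y$. As $p$ is non-increasing, $\Theta''\ge q\Theta'$ on $[n-C_2,n+C_2]$. Therefore

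$$\Theta(n+\tau)-\Theta(n)\ge\Theta'(n)\frac{e^{q\tau}-1}q\qquad\text{for }|\tau|\le C_2,$$

and so $L\phi\ge\Theta'(n)L^qg_-$.

For $t\le t_1$, (3.1) and the choice of $C_1$ give

$$L^qg_-\ge\kappa|x|^\alpha\big(\varepsilon(\nu-\tilde\mu)-2C_0\varepsilon^2\big).$$

For $t\ge t_1$ we have $g_-\ge\varepsilon^{-4}$ and $q=-\varepsilon^2$, so that $L^qg_-\ge\kappa|x|^\alpha(\varepsilon\nu-C\varepsilon^{4/3})$. In both cases $L^qg_-\ge\frac12\kappa\varepsilon\eta'|x|^\alpha$. Since $|x|\ge\gamma(1+y)$, a small $\gamma_0$ ensures $(\partial_t+L)\phi\ge0$ everywhere.

For $t\le\bar t$, there is a point $x^0$, independent of $\varepsilon$, at which $\phi$ vanishes and which has a neighbour $x^0+e_i\in K$ with $g_->n_0$. There $c_{x^0}L\phi\ge\gamma\Theta'(n_0)$. Hence

$$\sum_x\phi(t_2,x)c_x(t_2)\ge\gamma(t_1-t_0)\Theta'(n_0).$$

Finally, $\phi\le1$, and $|x|\ge\gamma y(t_2)\ge\gamma(\varepsilon(t_2-t_0))^{1/(1-\alpha)}$ on the support of $\phi(t_2,\cdot)$. This support lies in $K\cap\{|x|\ge1/\varepsilon\}$. The claim follows as $\eta'\to0$. ∎

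### 3.3 Growth and Dissolution

**Proposition 3.6** *(Direction of motion).* Fix $\eta,S>0$, and consider times up to $\mathsf t(S)$.

i) If $\nu\ge\eta$ on $[t_0,t_1]$, then $m_j(t_1)\ge m_j(t_0)-o(1)$. If $\nu\le-\eta$ on $[t_0,t_1]$, then $m_j(t_1)\le m_j(t_0)+o(1)$.

ii) If $t\ge1$ and $|\nu(t)|\ge\eta$, then $m_j(t)\le C\varepsilon^{-7/2}\,tD(t)+o(1)$.

*Proof.* Let $\lambda=\varepsilon\eta/2$. For $\nu\ge\eta$ and for $\nu\le-\eta$, respectively, we take

$$g=g_-,\quad w=\exp\big(-\lambda\mathbb 1_K(g-\varepsilon^{-4})_+\big),\qquad\qquad g=g_+,\quad w=1+\mathbb 1_{x\in K,\,|x|\ge2}\,e^{\lambda(g-\varepsilon^{-4})}.$$

Put $P=\sum_{x\in K,\,g\ge\varepsilon^{-4}}|x|^\alpha c_x$. We claim that in both cases

$$\sum_xc_x\frac{Lw}w\le-\gamma\varepsilon^2P+e^{-\gamma\varepsilon^{-3}}.\tag{3.3}$$

In the first case, (3.1) gives $Lw/w\le-\lambda L^{-\lambda}g\le-\gamma\varepsilon^2|x|^\alpha$ on $K\cap\{g\ge\varepsilon^{-4}\}$. Elsewhere $w$ is maximal, so $Lw\le0$.

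In the second case, (3.1) gives $Lw\le\lambda(w-1)L^\lambda g\le-\gamma\varepsilon^2|x|^\alpha(w-1)$ on $K\cap\{g\ge n_0\}$. At points of bounded size and points just outside $K$, we have $Lw\le C|x|^\alpha e^{C\lambda|x|-\lambda\varepsilon^{-4}}$. By (2.4), these contribute at most $Ce^{-\lambda\varepsilon^{-4}}$. This proves (3.3).

On $K$ we have

$$\big|(g-\varepsilon^{-4})_+-|x|\big|\le C|x|\zeta+\min(|x|,\varepsilon^{-4}).\tag{3.4}$$

In the second case, $\lambda^{-1}\ln w$ differs from $(g-\varepsilon^{-4})_+$ on $K$ by at most $C/\varepsilon$, and by an exponentially small amount for $|x|<1/\varepsilon$. So Lemmas 2.2 and 3.3 give

$$\sum c_x\ln w=\mp\lambda\varepsilon\,(m_j+o(1))$$

in the two cases. Now i) follows from (3.3), because $L\ln w\le Lw/w$ and $\mathsf t(S)e^{-\gamma\varepsilon^{-3}}$ is exponentially small.

For ii), we use the inequality of Donsker and Varadhan [5],

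$$D\ge-\sum_xc_x\frac{Lw}w.$$

It follows from (2.2) and $2\sqrt{J^+J^-}\le\beta J^++\beta^{-1}J^-$ with $\beta=w(x+e_i)/w(x)$. Thus $P\le C\varepsilon^{-2}(D+e^{-\gamma\varepsilon^{-3}})$. On the other hand, (3.4) and Lemmas 2.1 ii), 2.2 and 3.3 give $\varepsilon m_j\le n_{\max}^{1-\alpha}P+o(\varepsilon)$. As $n_{\max}^{1-\alpha}\le2\varepsilon^{-1/2}t$, we obtain ii). ∎

## 4 Main Theorems

### 4.1 Rule of Stages

For a stage $\bar m$ and any $m\ge0$, Taylor's formula reads

$$E(m)-E(\bar m)=\tfrac12(m-\bar m)\cdot\Gamma(m-\bar m)-\sum_j\mu_j(\bar m)m_j.\tag{4.1}$$

The function $m(t)$ is continuous by Lemma 2.1, and uniformly bounded by Lemma 2.2.

*Proof of Theorem 1.2.*

**Step 1: Good times.** Let $0<s<s'$. Since $\int tD\,d(\ln t)\le C_*\varepsilon^2$, there is a time $t\in[\mathsf t(s),\mathsf t(s')]$ with $tD(t)\le C\varepsilon^4$. We call such a time good. At good times, Proposition 3.6 ii) and Lemma 2.3 give $m_j\mu_j(m)\to0$ for all $j$. Together with Lemma 2.5, we obtain

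$$\operatorname{dist}(m(t),\mathcal S)\to0,\qquad\varepsilon^{-2}H(t)-E(m(t))\to0.$$

**Step 2: The entropy is a step function.** The functions $s\mapsto\varepsilon^{-2}H(\mathsf t(s))$ are non-increasing and bounded. By Helly's theorem, a subsequence converges pointwise to some $\mathcal H$. By Step 1, $\mathcal H$ takes values in the finite set $E(\mathcal S)$ at all its continuity points. So it is a step function with finitely many jumps.

**Step 3: The masses are constant on each step.** Let $s<s'<s''$ lie in an open interval on which $\mathcal H$ is constant, and choose a good time $t'\in[\mathsf t(s'),\mathsf t(s'')]$. Along a subsequence, $m(t')\to\bar m\in\mathcal S$ with $E(\bar m)=\mathcal H(s)$. By Lemma 2.3 and the monotonicity of $H$,

$$E(m(t))\le E(\bar m)+o(1)\qquad\text{for all }t\ge\mathsf t(s).\tag{4.2}$$

We claim that $m(t)\to\bar m$ uniformly on $[\mathsf t(s),t']$. Otherwise, for some small $\eta>0$ and along a subsequence, there is a last time $t$ in this interval with $|m(t)-\bar m|=\eta$.

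If $\mu_j(\bar m)>0$, then $\bar m_j=0$, and $\nu_j\ge\gamma$ on $[t,t']$. For these $j$, Proposition 3.6 i) gives $m_j(t)\le m_j(t')+o(1)=o(1)$. Now (4.1) yields $E(m(t))\ge E(\bar m)+\gamma\eta^2-o(1)$, which contradicts (4.2).

Exhausting each interval and passing to a diagonal subsequence defines $\hat m$, with $E(\hat m)=\mathcal H$. The convergence of $h$ follows from Lemma 2.3.

**Step 4: Properties i)–iii).** Let $\hat m=\bar m$ near $s$, and let $0<\mu<\mu_j(\bar m)$. Apply Proposition 3.5 with $t_1=t_2=\mathsf t(s)$ and $t_0=\mathsf t(s')$, for $s'$ slightly below $s$. Since $m_j$ is bounded, $s+s/(1-\alpha)\le B_j(\mu)$. This is ii).

By ii), the last value of $\hat m$ has no positive $\mu_j$, so it is $m^\infty$. Then (4.1), (4.2) and Lemma 2.3 give the uniform convergence for all later times. Proposition 3.4, with $\mu'=\mu''$ large, shows that $m\to0$ uniformly on $[T_\varepsilon,\mathsf t(s)]$ for small $s$. This proves i).

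Together with (4.2), it also shows that $E(m(t))\le E(0)+o(1)$ for all $t\ge T_\varepsilon$. By the Cauchy–Schwarz inequality, $\nu_j\le\sqrt{2E(0)\Gamma_{jj}}+o(1)$. Now iii) follows from Proposition 3.4. ∎

### 4.2 Transition Times

*Proof of Theorem 1.3.* Below, $\eta>0$ is small and $C$ does not depend on it. We pass to further subsequences freely, which does not change $\hat m$.

**Step 1: The first transition.** Let $t^*$ be the first time after $T_\varepsilon$ at which $\max_jm_j=\eta$. Up to $t^*$ we have $\nu_j\le(\mu_j^0)_++C\eta$. So Proposition 3.4 gives

$$\liminf\varepsilon^2\ln t^*\ge\theta\min_jB_j\big((\mu_j^0)_++C\eta\big),$$

and the right hand side tends to $s_1$ as $\eta\to0$. Hence $m\to0$ uniformly on $[T_\varepsilon,\mathsf t(s)]$ for every $s<s_1$. By Theorem 1.2 ii), $\hat m(s)\ne0$ for $s>s_1$.

We will use the identity

$$(1-\alpha)(B-s_1)=\theta B+(1-\alpha)(\theta B-s_1).\tag{4.3}$$

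It shows that the second entry in (1.3) exceeds $s_1$. So if $s_2=s_1$, then $\theta B_j(\mu_j^1)\le s_1$ for some $j$, and by Theorem 1.2 ii) the stage $m^1$ never occurs. In Steps 2–4 we may therefore assume $s_2>s_1$.

**Step 2: No overshoot.** Fix a large $S$. Let $t_\eta$ be the first time after $T_\varepsilon$ at which $m_j=\eta$ for some $j\ge2$, or $\mathsf t(S)$ if that is earlier. We may assume $\varepsilon^2\ln t_\eta\to s_\eta$.

Before $t_\eta$, there is a constant $C'$ such that $m_1\ge m_1^1+C'\eta$ implies $\nu_1\le-\eta$. By Proposition 3.6 i), $m_1\le m^1_1+C'\eta+o(1)$ on $[T_\varepsilon,t_\eta]$. Since $\mu_j$ is affine, we obtain

$$\min(\mu_j^0,\mu_j^1)-C\eta\le\nu_j\le\max(\mu_j^0,\mu_j^1)+C\eta\qquad\text{on }[T_\varepsilon,t_\eta].\tag{4.4}$$

For $j\ge2$, both $\theta B_j(\mu_j^0)$ and $\theta B_j(\mu_j^1)$ exceed $s_1$. So (4.4) and Proposition 3.4 give $s_\eta>s_1$ for small $\eta$. The only stages with $m_j\le\eta$ for all $j\ge2$ are $0$ and $m^1$. Hence $\hat m=m^1$ on $(s_1,s_\eta)$.

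**Step 3: The stage $m^1$ lasts until $s_2$.** Suppose that $s_\eta<S$ and $m_j(t_\eta)=\eta$ with $j\ge2$. For $s\in(s_1,s_\eta)$, (4.1) and (4.2) give

$$|m(t)-m^1|\le C\sqrt\eta\qquad\text{on }[\mathsf t(s),t_\eta].$$

If $\mu_j^1<0$, Proposition 3.6 i) would keep $m_j=o(1)$ on this interval. So $\mu_j^1>0$.

Apply Proposition 3.4 with $t_1=\mathsf t(s)$, $t_2=t_\eta$ and

$$\mu'=\max(\mu_j^0,\mu_j^1)+C\sqrt\eta,\qquad\mu''=\mu_j^1+C\sqrt\eta.$$

Letting $s\downarrow s_1$, we find

$$s_\eta\ge\min\big\{(1-\alpha)(B_j(\mu')-s_1),\ \theta B_j(\mu'')\big\}.$$

As $\eta\to0$, the right hand side tends to $\tau_j$ if $\mu_j^1\le\mu_j^0$. Otherwise it tends to $\theta B_j(\mu_j^1)\ge\tau_j$, by (4.3). Since $S$ is arbitrary, $\hat m=m^1$ on $(s_1,s_2)$.

**Step 4: The stage $m^1$ ends at $s_2$.** Suppose that $\hat m=m^1$ near some $s>s_2=\tau_j$, and take $S>s$. By Theorem 1.2 ii), $s\le\theta B_j(\mu_j^1)$. So $\tau_j$ is given by the second entry in (1.3), and both $\mu_j^0$ and $\mu_j^1$ are positive.

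By the monotonicity of $E(\hat m)$, we have $\hat m=m^1$ on $(s_1,s]$. As $s_\eta>s_1$, the locally uniform convergence gives $t_\eta\ge\mathsf t(s)$. By (4.4), $\nu_j\ge\gamma$ on $[T_\varepsilon,\mathsf t(s)]$.

By Step 1, Proposition 3.5 applies with $t_0=T_\varepsilon$, $t_1=\mathsf t(s')$ and $t_2=\mathsf t(s)$, for any $0<s'<s_1$ and $0<\mu<\mu_j^0$. Since $m_j$ is bounded,

$$s_1+\frac s{1-\alpha}\le B_j(\mu_j^0).$$

This says $s\le\tau_j$, a contradiction.

**Step 5: Two phases.** Let $k=2$, and suppose that $\hat m(s)=\bar m\ne m^\infty$ for some $s>s_2$. Since $\bar m\notin\{0,m^1\}$, we have $\bar m_2>0$ and $\mu_2(\bar m)=0$. Hence $\mu_1(\bar m)>0$ and $\bar m_1=0$.

If $\Gamma_{12}\le0$, then $\mu_1(\bar m)\ge\mu_1^0$. Theorem 1.2 ii) gives $s\le s_1$, a contradiction.

If $\Gamma_{12}>0$, then $0<\mu_2^1<\mu_2^0$. So $s_2>s_1$, and the stage $m^1$ occurs. As $m^\infty$ differs from $0$, $m^1$ and $\bar m$, both its entries are positive. Therefore $\mu(m)=-\Gamma(m-m^\infty)$. Since $\Gamma$ is positive definite, we can choose $0<\eta_1<m_1^\infty$ and $\eta_2>0$ with

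$$\frac{\Gamma_{12}}{\Gamma_{22}}<\frac{\eta_2}{\eta_1}<\frac{\Gamma_{11}}{\Gamma_{12}}.$$

Consider the quadrant $\{m_1>m_1^\infty-\eta_1,\ m_2<m_2^\infty+\eta_2\}$. It contains $m^1$, because $\mu_1(m^1)=0$ implies $m_1^1>m_1^\infty$. On its side $m_1=m_1^\infty-\eta_1$, we have $\mu_1\ge\Gamma_{11}\eta_1-\Gamma_{12}\eta_2>0$. On its other side, $\mu_2\le\Gamma_{12}\eta_1-\Gamma_{22}\eta_2<0$.

These signs persist in thin strips along the two sides. By Proposition 3.6 i), $m(t)$ cannot cross the strips outwards before $\mathsf t(s)$. But $\bar m_1=0$ places $\bar m$ outside the closed quadrant, a contradiction. ∎

### 4.3 Cascades

*Proof of Corollary 1.4.* Take $a_{x,i}=|x|^\alpha$ and $z^*=(1,\dots,1)$. Choose $U$ so that (A3) holds with $k$ phases. For any $\sigma$, choose $r$ supported in $\{|x|<3/2\}$ so that $Q_{e_i}=1$. Then $\bar c_x\le e^{-\Sigma(x)}$ for $|x|\ge2$. As $\min\sigma\to\infty$, it follows that $M\to I$ and $\Gamma_{jl}\to\xi^j\cdot\xi^l>0$.

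By linear independence, we can choose $v$ such that, for $M=I$, all $\mu_j^0$ are positive and

$$\mu_j^0<\Gamma_{jl}\,\mu_l^0/\Gamma_{ll}\qquad\text{for all }j<l.$$

These inequalities persist for nearby $(M,v)$, and the constants below are uniform in such a neighbourhood.

Let $m^{(0)}=0$, and let $m^{(l)}$ have the single non-zero entry $\mu_l^0/\Gamma_{ll}$ in position $l$. Then $\mu_j(m^{(l)})<0$ for $j<l$. So $m^{(l)}$ is the unique minimiser of $E$ among all $m\ge0$ supported in $\{1,\dots,l\}$.

For any other stage $\bar m$ supported there, (4.1) gives

$$\mu_l(\bar m)\,m_l^{(l)}\ge E(\bar m)-E(m^{(l)})>0.$$

Hence $\bar m_l=0$, so that $E(\bar m)\ge E(m^{(l-1)})$ and $\mu_l(\bar m)\ge\gamma$.

By Theorem 1.2 ii) and iii), $\hat m(s)=m^{(l)}$ for $C\sigma_l^3<s<\gamma\min_{j>l}\sigma_j^3$, with constants independent of $\sigma$. It remains to choose $\sigma$ with $\min\sigma$ and all ratios $\sigma_{l+1}/\sigma_l$ large. ∎

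## 5 Steady Nucleation Rate

Let $F_\varepsilon=F-\varepsilon h\cdot x$ and $\omega_{x,i}=a_{x,i}z_ie^{-F_\varepsilon(x)}$. With $c=e^{-F_\varepsilon}u$, the fluxes are $J_{x,i}=\omega_{x,i}(u_x-u_{x+e_i})$. The stationary problem is therefore that of an electrical network. By Dirichlet's principle [10],

$$\mathcal J=\inf\Big\{\sum_{x,i}\omega_{x,i}(u_{x+e_i}-u_x)^2\ :\ u=1\text{ on the monomers},\ u\text{ finitely supported}\Big\}.\tag{5.1}$$

By Thomson's principle, $1/\mathcal J\le\sum\psi_{x,i}^2/\omega_{x,i}$ for every unit flow $\psi$ from the monomers to infinity. We denote the $j$-th summand in (1.4) by $\mathcal J_j$.

*Proof of Theorem 1.5.*

**Step 1: The saddle.** Fix $j$ with $\mu_j>0$. By (2.1) and $f\asymp|x|\zeta^2$, the minimum of $F_\varepsilon$ over $K_j\cap\{|x|=n\}$ is

$$\sigma_jn^{2/3}-\varepsilon\mu_jn+O(\varepsilon^2n+n^{1/3}).\tag{5.2}$$

So $W_j=B_j(\mu_j)\varepsilon^{-2}+O(\varepsilon^{-1})$, and the maximum is attained at some $\bar n=n_j(1+o(1))$. For $n\asymp\varepsilon^{-3}$, the function $F_\varepsilon(n\xi)/n$ is within $O(\varepsilon)$ of $f(\xi)$ in $C^2$. Its minimiser is therefore unique, differentiable in $n$, and equal to $\xi^j+O(\varepsilon)$. Hence $W_j=F_\varepsilon(x^j)$ at a critical point $x^j=\bar n\bar\xi$, with $\bar\xi=\xi^j+O(\varepsilon)$.

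Write $x=n\bar\xi+y$ with $\sum_iy_i=0$, and put

$$X=\varepsilon^2(n-\bar n),\qquad Y=\varepsilon^{3/2}(y_1,\dots,y_{d-1}),\qquad\hat n=\varepsilon^3n_j,\qquad\beta=\tfrac29\sigma_j\hat n^{-4/3}.$$

For $x\in K_j$ with $n\in[\bar n/2,2\bar n]$, we have three facts.

- The second derivative of $F_\varepsilon$ along the ray through $x^j$ is $-\frac29\sigma_jn^{-4/3}(1+o(1))$.
- The Hessian in $y$ is $n^{-1}$ times that of $-G$ at $\xi$, up to $O(n^{-4/3})$.
- Since $\nabla f$ is constant along rays, $\nabla F_\varepsilon(n\bar\xi)=O(\varepsilon^4|n-\bar n|)$. So the term linear in $y$ is $O(\varepsilon^{1/2}|X||Y|)$.

In this region, therefore,

$$-CX^2+\gamma|Y|^2\le F_\varepsilon-W_j\le-\gamma X^2+C|Y|^2,\tag{5.3}$$

and, locally uniformly in $(X,Y)$,

$$F_\varepsilon-W_j\to-\tfrac12\beta X^2+\tfrac1{2\hat n}Y\cdot\mathsf H_jY.$$

Each lattice point has volume $\varepsilon^{2+3(d-1)/2}$ in these variables. With $Z=\int e^{-Y\cdot\mathsf H_jY/2\hat n}dY$ and $\mathcal K_j=\kappa_jn_j^\alpha\varepsilon^{2-3(d-1)/2}e^{-W_j}$, we can write

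$$\mathcal J_j=\mathcal K_j\,Z\sqrt{\beta/2\pi}.$$

**Step 2: Upper bound.** Let $\Xi$ be smooth, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. On each $K_j$ with $\mu_j>0$, put

$$u=\Xi\big(\varepsilon^2\ell\cdot(x-x^j)\big),$$

with $\Xi$ depending on $j$ and with $\ell$ from Section 3.1. Elsewhere put $u=\mathbb 1_{|x|\le R\varepsilon^{-3}}$, with a large constant $R$.

Inside such a cone, $u$ varies only where $n\in[\bar n/2,2\bar n]$ and $|X|\le C(1+\varepsilon^{1/2}|Y|)$. There (5.3) gives $F_\varepsilon-W_j\ge\gamma|Y|^2-C$. By dominated convergence of Riemann sums and $\ell\cdot\mathsf A_j\ell=\kappa_j$, this cone contributes

$$(1+o(1))\,\mathcal K_j\,Z\int\Xi'(X)^2e^{\beta X^2/2}dX$$

to (5.1). The infimum of the integral over $\Xi$ is $\sqrt{\beta/2\pi}$.

There are only polynomially many other edges along which $u$ changes. Those on the boundary of a cone or outside all cones have $|x|\ge\gamma\varepsilon^{-3}$, and hence $F_\varepsilon\ge\gamma\varepsilon^{-3}$. The rest lie in a cone with $\mu_l\le0$, at size about $R\varepsilon^{-3}$. There $F_\varepsilon\ge\gamma R^{2/3}\varepsilon^{-2}-CR\varepsilon^{-1}$ by (5.2). For large $R$, both groups are negligible. Hence $\mathcal J\le(1+o(1))\sum_j\mathcal J_j$.

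**Step 3: Lower bound.** We use the method of random paths [10]. Fix $j$ with $\mu_j>0$, and let $Y$ be random with a continuous, compactly supported density $\varrho$. Follow the ray from the origin through the point with coordinates $(0,Y)$, and round each coordinate down. Almost surely, this gives a monotone lattice path from a monomer to infinity. Let $\psi^j_{x,i}$ be the probability that the path uses the edge $(x,x+e_i)$. This is a unit flow.

At level $n$, the transversal position $y$ of the ray has density

$$(\bar n/n)^{d-1}\varepsilon^{3(d-1)/2}\varrho(Y\bar n/n).$$

The flow $\psi^j_{x,i}$ is the integral of $\xi_i$ times this density over a unit face next to $x$. For $n\in[\bar n/2,2\bar n]$, it is therefore $O(\varepsilon^{3(d-1)/2})$ and supported on bounded $Y$. For bounded $X$, it equals $\varepsilon^{3(d-1)/2}(\xi_i^j\varrho(Y)+o(1))$.

By (5.3) and dominated convergence, these sizes contribute

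$$(1+o(1))\,\mathcal K_j^{-1}\sqrt{2\pi/\beta}\int\varrho(Y)^2e^{Y\cdot\mathsf H_jY/2\hat n}dY$$

to $\sum(\psi^j)^2/\omega$. The infimum of the integral over $\varrho$ is $1/Z$.

On the support of the flow, $\xi=\xi^j+O(\varepsilon+1/n)$, so $F_\varepsilon$ has the expansion (5.2). For $n\notin[\bar n/2,2\bar n]$, this gives $F_\varepsilon\le W_j-\gamma(\varepsilon^{-2}+\varepsilon n)$. Since $\sum_{|x|=n,\,i}(\psi^j_{x,i})^2\le1$, these sizes are negligible. For any $\eta>0$, a suitable $\psi^j$ thus has energy at most $(1+\eta)/\mathcal J_j$ for small $\varepsilon$.

Finally, take $\psi=\sum_jp_j\psi^j$ with $p_j=\mathcal J_j/\sum_l\mathcal J_l$. The flows $\psi^j$ overlap only on a fixed bounded set. So the energy of $\psi$ is at most $(1+\eta)/\sum_j\mathcal J_j+O(1)$. As $\sum_j\mathcal J_j\to0$, Thomson's principle gives $\mathcal J\ge(1-o(1))\sum_j\mathcal J_j$. ∎
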